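\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T_g}
\newcommand{\M}{\mathcal M_g}
\newcommand{\CS}{\mathcal C(S)}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\HH}{\mathbf H^2}
\newcommand{\stm}[2]{\par\bigskip\noindent{\bf #1:} {\it #2}\par}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\step}[1]{\par\noindent{\sl #1}}

\begin{document}

\title[Hyperbolic extensions via intervals on the circle]
{Hyperbolic extensions of surface groups\\ via intervals on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated subgroup of the mapping class group of
a closed surface $S$ of genus $g\geq2$. By work of Farb--Mosher,
Hamenst\"adt and Kent--Leininger, three conditions are equivalent: $\Gamma$
embeds quasi-isometrically into the complex of curves by an orbit map,
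$\Gamma$ has a quasi-convex orbit in Teichm\"uller space, and the extension
of $\pi_1(S)$ by $\Gamma$ is word hyperbolic. We give a short proof of the
whole statement. It quotes no combination theorem and no stability theorem
for Teichm\"uller geodesics.
\end{abstract}
\maketitle

\section{Introduction}

A geodesic metric space is \emph{$\delta$-hyperbolic} if each side of each
geodesic triangle lies within $\delta$ of the other two sides. A finitely
generated group is \emph{word hyperbolic} if its Cayley graph has this
property for some $\delta$.

Fix a closed oriented surface $S$ of genus $g\geq2$ and write
$\pi=\pi_1(S)$. The Dehn--Nielsen--Baer theorem identifies the mapping class
group $\M$ with a subgroup of index two in ${\rm Out}(\pi)$. The preimage
$\Gamma_S<{\rm Aut}(\pi)$ of a subgroup $\Gamma<\M$ is the \emph{natural
extension}
\[1\to\pi\to\Gamma_S\to\Gamma\to1 .\]

The group $\M$ acts by isometries on two spaces. One is the one-skeleton
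$\CS$ of the \emph{complex of curves}, whose vertices are the essential
simple closed curves and whose edges record disjointness. The other is
\emph{Teichm\"uller space} $\T$ with the Teichm\"uller metric $d_T$. A subset
of $\T$ is \emph{quasi-convex} if some metric neighborhood of it contains all
geodesics joining two of its points.

\noindent{\bf Definition:} A finitely generated group $\Gamma<\M$ is
\emph{convex cocompact} if one of its orbit maps $\Gamma\to\CS$ is a
quasi-isometric embedding.

We give a new proof of the main theorem of Hamenst\"adt's paper \cite{H05}.

\stm{Theorem}{Let $\Gamma<\M$ be finitely generated. Each of the following
conditions implies the other two.
\begin{enumerate}
\item $\Gamma$ is convex cocompact.
\item $\Gamma$ has a quasi-convex orbit in $\T$.
\item $\Gamma_S$ is word hyperbolic.
\end{enumerate}}

Farb and Mosher \cite{FM02} proved $(3)\Rightarrow(2)$, using Mosher's
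theorem on stable Teichm\"uller quasi-geodesics \cite{Mo03}, and they proved
the converse for free groups. The equivalence of (1) and (2) was found
independently by Kent and Leininger \cite{KL08}. Their proof uses subsurface
projections, Rafi's characterization of cobounded geodesics and Minsky's
contraction theorem \cite{Mi96}. For $(2)\Rightarrow(3)$, Hamenst\"adt
extended the flaring method of Bestvina and Feighn \cite{BF92} to bundles over
a hyperbolic base, and Mj and Sardar \cite{MS12} made this into a general
combination theorem. Both arguments first show that thin ladders are
hyperbolic, then glue these to long ladders, and finally assemble the total
space from ladders. The recent generalization \cite{DDLRS} follows the same
plan.

We prove $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ without any of these
results. For the first implication, one compactness argument gives a
convexity inequality for extremal length, and Kerckhoff's formula converts it
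directly into quasi-convexity. For the second, we model $\Gamma_S$ by pairs
$(x,I)$, where $x\in\Gamma$ and $I$ is an interval on the circle
$\partial\pi$. We define a self-map of the model by enlarging intervals and
show that nearby orbits merge. This gives hyperbolicity in one stage, with no
ladders and no gluing. For the third, we send a curve to an element of
$\Gamma$ at which it is shortest and show that this map is Lipschitz.

Besides standard facts on hyperbolic spaces \cite{BH99}, laminations and
quadratic differentials, we quote the usual path family criterion for
hyperbolicity, the hyperbolicity of $\CS$, and Klarreich's description of its
boundary. The last two enter only in $(1)\Rightarrow(2)$.

Several ideas are borrowed. Limit laminations in $\partial\CS$ are used for
the same purpose in \cite{H05,KL08}, and the thinness of cobounded triangles,
which we reprove, is in \cite{KL08}. Triples of ideal points were introduced
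as sections of an extension by Mosher \cite{Mo96}. Fixing one ideal point and
appealing to a path family criterion comes from \cite{H05}, and our necks are
a version of those in \cite{MS12}. That hyperbolicity forces flaring goes back
to Gersten \cite{G98}; we use the uniform form of flaring of Kapovich and
Sardar \cite{KS24}. The passage from flaring to filling laminations has a
precedent in \cite{Mo03}, and the fibre in which a simple curve is shortest
plays a central role in \cite{DKL14,DT17}. I have not found in the literature
the use made here of Kerckhoff's formula, or the argument of Section 3.

Section 2 contains the Teichm\"uller geometry. In Section 3 we construct the
bundle of intervals and prove that it is hyperbolic when it flares. Section 4
relates this bundle to conditions (1)--(3) and completes the proof.

\section{Convexity of extremal length and quasi-convex orbits}

Fix a finite symmetric generating set of $\Gamma$, with word metric $d$. We
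write $[x,z]$ for the vertex set of a geodesic from $x$ to $z$ in the Cayley
graph. Fix also $h\in\T$. When an element $x\in\Gamma$ appears in place of a
point of $\T$, it stands for $xh$.

Let $\ML$ be the space of nonzero measured laminations, with compact
projectivization $\PML$ and intersection form $i$. For $x\in\T$ let
$\|\alpha\|_x$ be the square root of the extremal length of $\alpha\in\ML$.
It is positive, continuous and homogeneous of degree one in $\alpha$, and it
is invariant under the diagonal action of $\M$. We use Kerckhoff's formula
\cite{Ke80} and Minsky's inequality \cite{Mi93}:
\begin{gather}
e^{d_T(x,y)}=\sup_{\alpha\in\ML}\|\alpha\|_y/\|\alpha\|_x,\label{ker}\\
i(\alpha,\nu)\leq\|\alpha\|_x\|\nu\|_x.\label{min}
\end{gather}

Let $p$ lie on the Teichm\"uller geodesic from $x$ to $z$. This geodesic is
defined by a quadratic differential of area one on $p$. Its two foliations,
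suitably ordered, straighten to laminations $\nu^-,\nu^+\in\ML$ with
\begin{equation}\label{contr}
\|\nu^-\|_x=e^{-d_T(x,p)},\qquad \|\nu^+\|_z=e^{-d_T(p,z)} .
\end{equation}
The pair depends continuously on the differential \cite{HM79,Le83}. So the
pairs coming from all differentials of area one on surfaces within distance
$R$ of $h$ form a compact set $\mathcal K_R$. Each pair \emph{binds}: every
complete hyperbolic geodesic crosses a leaf of $\nu^-$ or of $\nu^+$. Indeed,
in the universal cover the flat geodesic with the same ends is somewhere
transverse to one of the foliations, and transverse geodesics in a CAT(0)
plane have linked ends.

For $C\geq1$, say that $y\in\T$ is \emph{$C$-between} $x$ and $z$ if
\begin{equation}\label{betw}
\|\alpha\|_y\leq C\big(e^{-d_T(x,y)}\|\alpha\|_x+e^{-d_T(y,z)}\|\alpha\|_z\big)
\quad\text{for all }\alpha\in\ML .
\end{equation}
Divide by $\|\alpha\|_w$ and apply \eqref{ker}. This shows that for
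\emph{every} $w\in\T$,
\begin{equation}\label{max}
d_T(w,y)\leq\log 2C+\max\{d_T(w,x)-d_T(x,y),\ d_T(w,z)-d_T(y,z)\}.
\end{equation}
Write $(x|z)_w=\frac12(d_T(w,x)+d_T(w,z)-d_T(x,z))$.

\stm{Lemma 2.1}{Let $x=y_0,\dots,y_n=z$ be points of $\T$ which are
$C$-between $x$ and $z$, with $d_T(y_j,y_{j+1})\leq C$. Then every $w\in\T$
is within $(x|z)_w+C+\log2C$ of some $y_j$.}

\pf Let $u_j,v_j$ be the two entries of the maximum in \eqref{max} for
$y=y_j$. By the triangle inequality, $u_j+v_j\leq2(x|z)_w$ and
$u_0-v_0\geq0\geq u_n-v_n$. The difference $u_j-v_j$ changes by at most $2C$
in each step, so $|u_j-v_j|\leq C$ for some $j$. Apply \eqref{max} to this
$j$. \qed

The graph $\CS$ is hyperbolic \cite{MM99}. By Klarreich's theorem
\cite[Theorems 1.3 and 1.4]{K22}, its boundary is the set of minimal filling
laminations, and if a sequence of curves converges to such a lamination
$\lambda$, then all its accumulation points in $\PML$ have support $\lambda$.

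\stm{Proposition 2.2}{If $\Gamma$ is convex cocompact, then $\Gamma h$ is
quasi-convex.}

\pf Choose a finite set $\mu$ of curves which fills $S$. By compactness of
$\PML$ there is $C_0$ with $\|\alpha\|_h\leq C_0\sum_{c\in\mu}i(\alpha,c)$
for all $\alpha$. Translating by $x\in\Gamma$ and using \eqref{min} gives
$\|\alpha\|_x\leq C_0\|\alpha\|_h\sum_{c}\|xc\|_h$. By \eqref{ker}, some
$c\in\mu$ has $\|xc\|_h\geq e^{d_T(x,h)}/(C_0|\mu|)$. Thus
$\nu_x=xc/\|xc\|_h$ satisfies
\[\|\nu_x\|_h=1,\qquad\|\nu_x\|_x\leq C_1e^{-d_T(x,h)},\]
with $C_1$ independent of $x$.

We claim that for some $C$, every $y\in[x,z]$ is $C$-between $x$ and $z$. By
invariance we may take $y=1$. If the claim fails, there are geodesics
$[x_n,z_n]$ through $1$ and laminations $\alpha_n$ with $\|\alpha_n\|_h=1$
and
\[e^{-d_T(x_n,h)}\|\alpha_n\|_{x_n}+e^{-d_T(h,z_n)}\|\alpha_n\|_{z_n}\to0 .\]
By \eqref{ker} the first summand is at least $e^{-2d_T(x_n,h)}$, so $x_n$
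leaves every finite set, and so does $z_n$. By \eqref{min}, both
$i(\alpha_n,\nu_{x_n})$ and $i(\alpha_n,\nu_{z_n})$ tend to zero.

The group $\Gamma$ is hyperbolic because it embeds quasi-isometrically in
$\CS$, and $\partial\Gamma$ embeds in $\partial\CS$. Pass to a subsequence
along which $x_n,z_n$ converge to points of $\partial\Gamma$, necessarily
distinct, and $\alpha_n,\nu_{x_n},\nu_{z_n}$ converge to
$\alpha,\nu,\nu'\in\ML$. By Klarreich's theorem, $\nu$ and $\nu'$ have
distinct minimal filling supports. But $i(\alpha,\nu)=i(\alpha,\nu')=0$
forces both supports to equal that of $\alpha$. This proves the claim.

A point $w$ on the Teichm\"uller geodesic from $xh$ to $zh$ has $(x|z)_w=0$.
Lemma 2.1, applied to the vertices of $[x,z]$, puts $w$ uniformly close to
$\Gamma h$. \qed

The next statement is the path family criterion of Masur--Schleimer
\cite[Theorem 3.15]{MSc13} and Bowditch \cite[Proposition 3.1]{B14}.

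\stm{Lemma 2.3}{Let $Y$ be a connected graph and $D>0$. Suppose that any two
vertices $p,q$ lie in a set $c(p,q)=c(q,p)$ whose $D$-neighborhood is
connected. Suppose that $c(p,q)$ has diameter at most $D$ when
$d(p,q)\leq1$, and that it always lies in the $D$-neighborhood of
$c(p,r)\cup c(r,q)$. Then $Y$ is $\delta$-hyperbolic, and $c(p,q)$ is within
Hausdorff distance $\delta$ of any geodesic from $p$ to $q$, where $\delta$
depends only on $D$.}

\stm{Proposition 2.4}{Suppose that $\Gamma h$ is quasi-convex. Then $\Gamma$
is word hyperbolic and $x\mapsto xh$ is a quasi-isometric embedding. Moreover,
for $y\in[x,z]$ the point $yh$ is uniformly close to the Teichm\"uller
geodesic from $xh$ to $zh$.}

\pf Let $R$ be the quasi-convexity constant. Let $c(x,z)$ be the set of
$y\in\Gamma$ such that $yh$ is within $R$ of the Teichm\"uller geodesic from
$xh$ to $zh$. The action on $\T$ is properly discontinuous, so $d$ is bounded
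in terms of $d_T$. Following the geodesic in unit steps therefore shows that
the orbit map is a quasi-isometric embedding, and that the sets $c(x,z)$
satisfy the connectivity and diameter conditions of Lemma 2.3. It remains to
show that Teichm\"uller triangles with vertices $x,z,w$ in $\Gamma h$ are
uniformly thin.

Let $p$ lie on the side from $x$ to $z$. Up to translation by $\Gamma$, the
pair $(\nu^-,\nu^+)$ at $p$ is in $\mathcal K_R$ and $d_T(p,h)\leq R$. By
binding and compactness,
$\|\alpha\|_p\leq C(i(\alpha,\nu^-)+i(\alpha,\nu^+))$ for a uniform $C\geq1$.
By \eqref{min} and \eqref{contr}, $p$ is $C$-between $x$ and $z$. So Lemma
2.1 applies to every geodesic with endpoints in $\Gamma h$. Now \eqref{max}
says that $(x|w)_p$ or $(z|w)_p$ is at most $\log2C$. By Lemma 2.1, $p$ is
uniformly close to one of the other two sides. \qed

\section{Hyperbolic bundles of intervals}

The metric $h$ identifies $\partial\pi$ with the circle $S^1=\partial\HH$ and
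$\pi$ with a cocompact subgroup of $PSL(2,\mathbb R)$. The action of $\pi$ on
$S^1$ extends to an action of $\Gamma_S$ by orientation preserving
homeomorphisms. We regard a geodesic in $\HH$ as an unordered pair of
distinct points of $S^1$. A \emph{current} is a $\pi$-invariant Radon measure
on the space of geodesics. With the weak$^*$ topology, the space of currents
contains $\ML$ \cite{Bo88}.

A \emph{box} $\beta=P\times P'$ is the set of geodesics joining two disjoint
closed arcs $P,P'$. The \emph{Liouville current} $L$ is the M\"obius
invariant measure $ds\,dt/(s-t)^2$ on $S^1=\mathbb R\cup\{\infty\}$. For
$a<s<t<b$,
\begin{equation}\label{liou}
L([a,s]\times[t,b])=\log\frac{(t-a)(b-s)}{(t-s)(b-a)},\qquad
L([\infty,s]\times[t,b])=\log\frac{b-s}{t-s}.
\end{equation}
For $x\in\Gamma$ with lift $u\in\Gamma_S$ put $L_x(\beta)=L(u^{-1}\beta)$.
This is the Liouville current of $xh$.

\stm{Lemma 3.1}{There is $C$ such that for all boxes $\beta$, all $\nu\in\ML$
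and all $x,y\in\Gamma$ with $d(x,y)\leq1$,
\begin{align}
\nu(\beta)&\leq C\|\nu\|_x(1+L_x(\beta)),\label{upper}\\
L_y(\beta)&\leq C(1+L_x(\beta)).\label{lip}
\end{align}}

\pf We may assume $x=1$ and $\|\nu\|_h=1$. Cut $\beta$ into at most
$1+L(\beta)$ boxes of $L$-measure at most one. Each is a M\"obius image of a
subset of $[\infty,0]\times[1,e]$. Since $\pi$ is cocompact, each has a
$\pi$-translate in a fixed compact set of geodesics. The mass of this set is
uniformly bounded for the currents $\nu$ and $L_y$ in question, because they
form a compact family. \qed

We say that $\Gamma$ \emph{flares} if there are $C\geq1$ and $\theta\in(0,1)$
such that for all boxes $\beta$ and all $y\in[x,z]$,
\begin{equation}\label{flare}
L_y(\beta)\leq C\big(1+\theta^{d(x,y)}L_x(\beta)+\theta^{d(y,z)}L_z(\beta)\big).
\end{equation}

Choose any point of $S^1$ and call it $\infty$. An \emph{interval} is a
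nondegenerate compact arc in $S^1-\{\infty\}$. For $x\in\Gamma$ with lift
$u$, compose $u^{-1}$ with a M\"obius map to obtain a homeomorphism
$S^1-\{\infty\}\to\mathbb R$. This \emph{$x$-coordinate} is well defined up
to an increasing affine map, and \eqref{liou} computes $L_x$ in it. Let
$|I|_x$ be the length of $I$ in the $x$-coordinate, and for $I\subset J$ put
\[\rho_x(I,J)=\log(|J|_x/|I|_x).\]
This quantity is additive along chains of intervals. If $I=[s,t]$ and
$J=[a,b]$, it equals
$L_x([\infty,s]\times[t,b])+L_x([a,s]\times[b,\infty])$. So after enlarging
$C$, the inequality \eqref{lip} holds for the functions
$x\mapsto\rho_x(I,J)$, and so does \eqref{flare} if $\Gamma$ flares.

Let $X$ be the graph whose vertices are the pairs $(x,I)$ with $x\in\Gamma$
and $I$ an interval. Join $(x,I)$ to $(y,I)$ if $d(x,y)=1$, and join $(x,I)$
to $(x,J)$ if $I\subset J$ and $|J|_x\leq2|I|_x$. The \emph{hull} of two
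intervals is the smallest interval containing both. The distance $d$ of $X$
has two basic properties.
\begin{enumerate}
\item[(a)] If $I\subset J$, then $d((x,I),(x,J))\leq1+\rho_x(I,J)/\log2$.
\item[(b)] If $d((x,I),(x',I'))\leq R$ and $J$ is the hull of $I$ and $I'$,
then $d(x,x')\leq R$, and $\rho_x(I,J)$, $\rho_x(I',J)$ are bounded in terms
of $R$.
\end{enumerate}
The first is clear. For the second, consecutive intervals along a path of
length at most $R$ are nested, and by \eqref{lip} the ratio of their
$x$-lengths is bounded in terms of $R$.

We shall recognize hyperbolicity from the orbits of a map.

\stm{Lemma 3.2}{Let $f$ be a self-map of the vertex set of a connected graph
$Y$, with $d(p,fp)\leq D$ for all $p$. Suppose that for each $R$ there is an
integer $T(R)$ with the following properties.
\begin{enumerate}
\item[(i)] If $d(p,f^np)\leq R$, then $n\leq T(R)$.
\item[(ii)] If $d(p,q)\leq R$, then $d(f^ip,f^jq)\leq D$ for some
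$i\leq T(R)$ and some $j$.
\end{enumerate}
Then $Y$ is hyperbolic, with a constant depending only on $D$ and $T$.}

\pf Let $O(q)=\{f^jq\mid j\geq0\}$ and $E=D(T(2D)+2)$. After an application
of (ii) we may apply it again to the pair $f^{i+1}p,f^jq$, whose distance is
at most $2D$, and so on. Hence, if $d(p,q)\leq R$, then $d(f^kp,O(q))\leq E$
for all $k\geq T(R)$. Let $n(p,q)$ be the least $n$ such that
$d(f^kp,O(q))\leq E$ for all $k\geq n$. Then
\begin{equation}\label{merge}
d(f^kp,O(q))\leq R\quad\Longrightarrow\quad n(p,q)\leq k+T(R).
\end{equation}
We apply Lemma 2.3 to
$c(p,q)=\{f^kp\mid k\leq n(p,q)\}\cup\{f^kq\mid k\leq n(q,p)\}$. The diameter
condition follows from \eqref{merge}.

For connectivity, let $p',q'$ be the last points of the two halves of
$c(p,q)$. If one of them is within $E$ of the other half, we are done.
Otherwise $d(p',f^jq')\leq E$ and $d(q',f^ip')\leq E$ for some $i,j\geq0$.
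Then $f^{j+T(E)}q'$ is within $E$ of $f^{l}p'$ for some $l\geq i$, so
$d(p',f^lp')\leq2E+DT(E)$. By (i), $l$ is bounded. Hence so are $i$ and
$d(p',q')$.

For thinness, let $r$ be a third vertex and let $k<n(p,q)-T(2E)$. If
$k\leq n(p,r)$, then $f^kp\in c(p,r)$. If not, $f^kp$ is within $E$ of some
$f^jr$. Here $j<n(r,q)$, since otherwise $d(f^kp,O(q))\leq2E$, contrary to
\eqref{merge}. So $f^jr\in c(r,q)$. The remaining points of this half of
$c(p,q)$ are a bounded distance from $p$ or from a point already treated. The
other half is symmetric. \qed

\stm{Proposition 3.3}{If $\Gamma$ is word hyperbolic and flares, then $X$ is
hyperbolic.}

\pf We reduce to a finite base, construct a map $f$, and check the two
conditions of Lemma 3.2.

\step{Step 1: A finite base.}
Let the Cayley graph be $\delta$-hyperbolic, with $\delta$ an integer, and
let $B$ be a ball of radius at least $\delta$ in it. Any two vertices of $B$
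can be moved a distance at most $\delta$ towards the center so that a
geodesic joining them lies in $B$. So the path metric of $B$ exceeds $d$ by
at most $4\delta$. By stability of quasi-geodesics and \eqref{lip}, we can
enlarge $\delta$ and $C$, independently of $B$, so that $B$ with its path
metric is $\delta$-hyperbolic and satisfies \eqref{flare}.

Let $X_B$ be the full subgraph of $X$ over $B$. It satisfies (a) and (b). Any
four vertices have the same mutual distances in $X$ as in $X_B$ once $B$ is
large. So it suffices to bound the hyperbolicity constant of $X_B$
independently of $B$. From now on we work in $B$ and $X_B$. A quantity is
\emph{uniformly bounded} if it has a bound depending only on
$\delta,C,\theta$, and \emph{$R$-bounded} if the bound may also depend on
$R$.

\step{Step 2: Necks.}
Put $\kappa=2e^{C+1}$. For a vertex $y\in B$, let $I^y$ be obtained from $I$
by adding an interval of length $\kappa|I|_y$ at each end, in the
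$y$-coordinate. Define
\[I^+=\bigcup_{y\in B}I^y .\]
This is an interval, and $I\subset J$ implies $I^+\subset J^+$. Choose a
vertex $m(I)\in B$, the \emph{neck} of $I$, such that $I^{m(I)}$ and $I^+$
have the same left endpoint. We claim the following.
\begin{enumerate}
\item[(N1)] If $J\supset I$ contains an endpoint of $I^+$ and
$\rho_x(I,J)\leq R$, then $d(x,m(I))$ is $R$-bounded.
\item[(N2)] $\rho_{m(I)}(I,I^+)$ is uniformly bounded.
\end{enumerate}

Let $\beta$ be the box formed by the closures of the two components of
$I^+-I$. In the $y$-coordinate let their lengths be $l|I|_y$ and $r|I|_y$, so
that $l,r\geq\kappa$. By \eqref{liou},
$L_y(\beta)=\log\frac{(1+l)(1+r)}{1+l+r}$, which increases with $l$ and $r$.
Hence
\[C+1=\log(\kappa/2)\leq L_y(\beta)\leq\log(1+\min\{l,r\})
\qquad\text{for all }y\in B.\]
In the situation of (N1), the upper bound gives $L_x(\beta)\leq R$ and
$L_{m(I)}(\beta)\leq\log(1+\kappa)$. If $d(x,m(I))$ were large in terms of
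$R$, then \eqref{flare} would contradict the lower bound in the middle of
$[x,m(I)]$. This proves (N1).

Now choose $y$ such that $I^y$ and $I^+$ have the same right endpoint. By
(N1) with $J=I^y$, the distance $d(y,m(I))$ is uniformly bounded. So
$\rho_{m(I)}(I,I^y)$ is uniformly bounded by \eqref{lip}. Since
$I^+=I^{m(I)}\cup I^y$, this proves (N2).

\step{Step 3: The map $f$ and condition (i).}
If $x\neq m(I)$, let $f(x,I)=(y,I)$, where $y$ is a neighbor of $x$ closer to
$m(I)$. Let $f(m(I),I)=(m(I),I^+)$. By (N2) and (a), $f$ has uniformly
bounded displacement. The orbit of $(x,I)$ runs through
\[[x,m(I)]\times\{I\},\quad[m(I),m(I^+)]\times\{I^+\},\quad
[m(I^+),m(I^{++})]\times\{I^{++}\},\ \dots\]

Suppose that $f^n(x,I)=(x',J)$ is within $R$ of $(x,I)$. By (b),
$\rho_x(I,J)$ is $R$-bounded. Each enlargement multiplies $x$-length by at
least $1+2\kappa$, so the number of enlargements leading from $I$ to $J$ is
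$R$-bounded. By (N1), the necks at which they take place are an $R$-bounded
distance from $x$, as is $x'$. So $n$ is $R$-bounded, which is (i).

\step{Step 4: Interlacing two orbits.}
Let $p=(x,I)$ and $q=(x',I')$ with $d(p,q)\leq R$. We show that after moving
both points an $R$-bounded number of steps along their orbits, we have
\begin{equation}\label{inter}
I'\subset I^+\quad\text{and}\quad I\subset (I')^+ .
\end{equation}

If $I'\not\subset I^+$, the hull of $I$ and $I'$ contains an endpoint of
$I^+$. By (b) and (N1), the orbit of $p$ reaches $(m(I),I^+)$ in an
$R$-bounded number of steps. Replace $p$ by this point. If
$I\not\subset(I')^+$, do the same with $q$. Repeat as long as \eqref{inter}
fails. Each replacement changes $R$ to an $R$-bounded number, so it suffices
to bound the number of replacements.

In the coordinate of the original point $x$, each replacement extends an
interval at both ends by at least $\kappa$ times its length. So by (b) the two
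intervals meet after an $R$-bounded number of replacements. Suppose that they
meet and that $I'\not\subset I^+$. Then $I'$ contains a component of $I^+-I$,
so $|I'|_y\geq\kappa|I|_y$ for all $y$. Every point of $I^y$ lies within
$(1+\kappa)|I|_y\leq\kappa|I'|_y$ of $I'$. Therefore $I^+\subset(I')^+$, and
the second inclusion of \eqref{inter} holds after replacing $I$ by $I^+$.
Thus from now on only $p$ is replaced. This stops at the latest when $I$
contains $I'$, which again takes an $R$-bounded number of replacements.

\step{Step 5: Condition (ii).}
By Step 4 we may assume \eqref{inter}. Let $J$ be the hull of $I$ and $I'$
and put $n=m(J)$. Let $w\in[x,n]$ be the vertex at distance
$\min\{N,d(x,n)\}$ from $x$, where $N$ is a large integer depending on $R$.
We show that the orbits of $p$ and $q$ both pass \emph{uniformly} close to
$(w,J)$. Since $d(p,(w,J))$ is $R$-bounded, (i) then bounds the time that the
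orbit of $p$ needs to get there, and (ii) follows.

The argument is the same for both orbits, so consider that of $q$. Write
$K=(I')^+$, $m=m(I')$ and $m^+=m(K)$. By \eqref{inter} and monotonicity,
\[I'\subset J\subset K\subset J^+\subset K^+ .\]
By (N2), $\rho(J,K)$ is uniformly bounded at $m$ and at $n$, hence on $[m,n]$
by \eqref{flare}. In the same way $\rho(K,J^+)$ is uniformly bounded at $n$
and at $m^+$, hence on $[n,m^+]$. Choose $y\in[m,m^+]$ uniformly close to
both $[m,n]$ and $[n,m^+]$. By \eqref{lip},
\[\rho_y(J,J^+)=\rho_y(J,K)+\rho_y(K,J^+)\]
is uniformly bounded, so by (N1) the point $y$ is uniformly close to $n$.
Thus $[m,n]$ lies uniformly close to $[m,m^+]$. By (a), the set
$[m,n]\times\{J\}$ lies uniformly close to $[m,m^+]\times\{K\}$, which is
part of the orbit of $q$. This settles the case $w=n$.

Otherwise $d(x,w)=N$. For $N>R+2\delta$, the point $w$ is within $2\delta$ of
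some $w'\in[x',m]\cup[m,n]$. If $w'\in[m,n]$, we are done. If $w'\in[x',m]$,
then \eqref{flare} gives
\[\rho_{w'}(I',J)\leq
C\big(1+\theta^{N-R-2\delta}\rho_{x'}(I',J)+\rho_m(I',K)\big).\]
The last term is uniformly bounded by (N2). By (b), the middle term is at
most one if $N$ is large in terms of $R$. So $(w,J)$ is uniformly close to
the point $(w',I')$ on the orbit of $q$. Lemma 3.2 now proves the
proposition. \qed

\section{Proof of the theorem}

We first identify $X$ with the extension.

\stm{Lemma 4.1}{The graph $X$ is quasi-isometric to $\Gamma_S$, with
constants independent of the choice of $\infty$.}

\pf The group $\pi$ acts properly and cocompactly on the space $\Theta$ of
positively ordered triples in $S^1$. Choose a compact set $\Theta_0$ with
$\pi\Theta_0=\Theta$, so large that every point of $S^1$ is the last entry of
a triple in $\Theta_0$. For $I=[s,t]$ write $\tau_I=(s,t,\infty)$. Call
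$u\in\Gamma_S$ and $(x,I)$ \emph{related} if $u$ lifts $x$ and
$u^{-1}\tau_I\in\Theta_0$. Every element is related to some vertex, and every
vertex to some element. It suffices to show that the relation is coarsely
Lipschitz in both directions. Let $F\subset\Gamma_S$ consist of $1$, finitely
many generators of $\pi$, and one lift of each generator of $\Gamma$. Let
$u,u'$ be related to $(x,I),(x',I')$.

If the two vertices are equal or adjacent, then $u^{-1}\tau_{I'}$ lies in a
fixed compact set $\Theta_1$. Also $u'=u\sigma\gamma$ with $\sigma\in F$ and
$\gamma\in\pi$. Thus $\gamma\Theta_0$ meets $\sigma^{-1}\Theta_1$, which
leaves finitely many possibilities for $u^{-1}u'$.

Conversely, if $u'\in uF$, then $d(x,x')\leq1$, and $u^{-1}\tau_I$ and
$u^{-1}\tau_{I'}$ lie in the compact set $F\Theta_0$. This bounds
$\rho_x(I,J)$ and $\rho_x(I',J)$ for the hull $J$. By (a), the two vertices
are a bounded distance apart. \qed

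\stm{Lemma 4.2}{If $\Gamma h$ is quasi-convex, then $\Gamma$ flares.}

\pf Let $y\in[x,z]$; we may assume $y=1$. By Proposition 2.4, the
Teichm\"uller geodesic from $xh$ to $zh$ contains a point $p$ within a
uniform distance $R$ of $h$. Let $(\nu^-,\nu^+)\in\mathcal K_R$ be the pair
at $p$. We claim that there is $C'$ with
\begin{equation}\label{lower}
L(\beta)\leq C'\big(1+\nu^-(\beta)+\nu^+(\beta)\big)
\end{equation}
for all boxes and all pairs in $\mathcal K_R$. Granting this, \eqref{upper}
and \eqref{contr} give
\[\nu^-(\beta)\leq Ce^{-d_T(x,p)}(1+L_x(\beta)),\qquad
\nu^+(\beta)\leq Ce^{-d_T(p,z)}(1+L_z(\beta)).\]
Since the orbit map is a quasi-isometric embedding, \eqref{flare} follows.

By subdividing one arc of $\beta$, it is enough for \eqref{lower} to find $k$
such that every box with $L(\beta)=k$ has $(\nu^-+\nu^+)(\beta)\geq1/k$.
Suppose that there are counterexamples $\beta_k,\nu^\pm_k$ for all $k$. Each
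$\beta_k$ is a M\"obius image of a box $[-t_k,-1/t_k]\times[1/t_k,t_k]$, with
$t_k\to\infty$. After translating by $\pi$ and passing to a subsequence, the
M\"obius maps converge, and so do the pairs $(\nu_k^-,\nu_k^+)$. Then there
is a geodesic $\xi$ such that every compact set of geodesics crossing $\xi$
lies in $\beta_k$ for large $k$. So the limit pair gives no mass to the open
set of geodesics crossing $\xi$. This is impossible, because that pair binds.
\qed

For the remaining implication a qualitative form of flaring suffices.

\stm{Lemma 4.3}{Suppose that $\Gamma_S$ is word hyperbolic. Then there are
$A>0$ and a nondecreasing function $N$ with the following property. If
$L_x(\beta),L_z(\beta)\leq M$, and if $y\in[x,z]$ has distance at least
$N(M)$ from both $x$ and $z$, then $L_y(\beta)\leq A$.}

\pf Choose $\infty$ so that $\beta=[\infty,s]\times[t,b]$, and put $I=[s,t]$
and $J=[s,b]$. Then $L_y(\beta)=\rho_y(I,J)$ for all $y$. By Lemma 4.1, $X$
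is $\delta$-hyperbolic with $\delta$ independent of $\beta$. The paths
$[x,z]\times\{I\}$ and $[x,z]\times\{J\}$ are geodesics, since the projection
to $\Gamma$ does not increase distance. By (a), their corresponding endpoints
are at most $1+M/\log2$ apart. If $N(M)>2\delta+1+M/\log2$, then $(y,I)$ is
within $2\delta$ of the second geodesic. Now (b) bounds $\rho_y(I,J)$
independently of $M$. \qed

Let $\ell_x$ denote hyperbolic length on $xh$. All these surfaces have the
same length spectrum, which is discrete and has a minimum $\epsilon>0$. So
for every curve $\alpha$, the set ${\rm Min}(\alpha)\subset\Gamma$ on which
$x\mapsto\ell_x(\alpha)$ is minimal is nonempty. Clearly
${\rm Min}(x\alpha)=x\,{\rm Min}(\alpha)$.

A box $P\times P'$ \emph{lies along} a geodesic $\xi$ if $P$ and $\xi$ have
the same endpoints. Its $L$-measure is then the length of the orthogonal
projection of $P'$ to $\xi$. If $\xi$ is the axis of $\gamma\in\pi$ and $P'$
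runs from $v$ to $\gamma^kv$, we call it a \emph{$k$-periodic} box for
$\gamma$. Its $L_x$-measure is $k\ell_x(\gamma)$ for every $x$. A box
\emph{crosses} $\xi$ if its two arcs lie in different open arcs cut off by
$\xi$.

\stm{Lemma 4.4}{Suppose that $\Gamma_S$ is word hyperbolic. Then there is $D$
such that $d(x,z)\leq D$ whenever $x\in{\rm Min}(\alpha)$ and
$z\in{\rm Min}(\alpha')$ for disjoint or equal simple closed curves
$\alpha,\alpha'$.}

\pf Suppose that there are such $\alpha_n,\alpha'_n,x_n,z_n$ with
$d(x_n,z_n)\to\infty$. Translate so that $1$ is a middle vertex of
$[x_n,z_n]$. Along a subsequence, the two halves converge to rays $r,r'$ from
$1$ whose union is a geodesic line. Let $A$ and $N$ be as in Lemma 4.3. Call
a geodesic $\xi$ in $\HH$ \emph{$r$-short} if every box $\beta$ which crosses
$\xi$ satisfies
\begin{equation}\label{short}
L_y(\beta)\leq A\quad\text{for all $y\in r$ with }d(1,y)\geq N(A+L(\beta)).
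\end{equation}
The set of $r$-short geodesics is $\pi$-invariant. It is closed, because
crossing is an open condition. By exhaustion, \eqref{short} also holds for
boxes lying along an $r$-short geodesic. No geodesic is both $r$-short and
$r'$-short, since Lemma 4.3 would then give $L(\beta)\leq A$ for all boxes
crossing it.

\step{Step 1: Two disjoint laminations.}
Let $M>0$. For large $k$, a $k$-periodic box for $\alpha_n$ can be cut into
at least $k\ell_1(\alpha_n)/2M$ boxes of $L$-measure $M$ along the same axis,
and a remainder. Its $L_{x_n}$-measure is
$k\ell_{x_n}(\alpha_n)\leq k\ell_1(\alpha_n)$. So one of these boxes has
$L_{x_n}$-measure at most $2M$. Let $y_n$ be a middle vertex of $[1,x_n]$,
and take $M=M_n$ tending slowly to infinity. By Lemma 4.3 we obtain boxes
$\beta_n$ along lifts of $\alpha_n$ with
\[L(\beta_n)\to\infty,\qquad L_{y_n}(\beta_n)\leq A .\]

Translate $\beta_n$ by $\pi$ so that the midpoint of the corresponding
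segment on the lift stays in a compact set. Along a subsequence the lifts
converge to a geodesic $\xi$, and every box $\beta$ crossing $\xi$ lies in
$\beta_n$ for large $n$. Lemma 4.3, applied to $\beta$ and $[1,y_n]$, shows
that $\xi$ is $r$-short. Along a further subsequence, lifts of $\alpha'_n$
converge in the same way to an $r'$-short geodesic $\xi'$.

No two lifts of $\alpha_n\cup\alpha_n'$ cross. So the closures of $\pi\xi$
and $\pi\xi'$ define geodesic laminations $\Lambda,\Lambda'$ on $S$ with no
transverse intersection. Their leaves are $r$-short and $r'$-short
respectively, so they share no leaf. Hence they are disjoint.

\step{Step 2: A closed curve which stays short.}
Let $\Lambda_0$ be a minimal sublamination of $\Lambda$. Its complement
contains $\Lambda'$, so not all its complementary regions are ideal polygons.
By the structure of such regions \cite[Lemma 4.4]{CB88}, either $\Lambda_0$
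is a closed geodesic or some complementary region has a crown. In the first
case, let $\gamma\in\pi$ have a leaf as its axis. In the second case there
are $\gamma\in\pi-\{1\}$, $j\geq1$, and a monotone sequence
$(v_i)_{i\in\mathbb Z}$ in one of the open arcs cut off by the axis of
$\gamma$, such that $\gamma v_i=v_{i+j}$ and each geodesic $\{v_i,v_{i+1}\}$
is a leaf.

In both cases, for every $k$ there is a $k$-periodic box $\beta$ for $\gamma$
which is a finite union of boxes lying along leaves. In the second case these
are the boxes $[v_i,v_{i+1}]\times P$ for $0\leq i<jk$, where $P$ is the
closed arc on the other side of the axis. By \eqref{short}, $L_y(\beta)$ is
bounded on $r$. Lemma 4.3 then gives $y\in r$ with $L_y(\beta)\leq A$. But
$L_y(\beta)=k\ell_y(\gamma)\geq k\epsilon$, a contradiction for
$k>A/\epsilon$. \qed

\bigskip

\noindent{\it Proof of the theorem:} The implication $(1)\Rightarrow(2)$ is
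Proposition 2.2.

Assume (2), and choose $h$ with $\Gamma h$ quasi-convex. Then $\Gamma$ is
word hyperbolic by Proposition 2.4, and it flares by Lemma 4.2. So $X$ is
hyperbolic by Proposition 3.3, and (3) follows from Lemma 4.1.

Assume (3). Fix a curve $\alpha$ and $x_0\in{\rm Min}(\alpha)$. For
$x,z\in\Gamma$, apply Lemma 4.4 along a geodesic in $\CS$ from $x\alpha$ to
$z\alpha$. This gives
\[d(x,z)-2d(1,x_0)\leq d(xx_0,zx_0)\leq D\big(d_{\CS}(x\alpha,z\alpha)+1\big).\]
Orbit maps are Lipschitz, so (1) holds. \qed

\bigskip

\noindent{\bf Remark:} The theorem also covers any finitely generated group
$G$ containing $\pi$ as a normal subgroup. The kernel of
$G/\pi\to{\rm Out}(\pi)$ is isomorphic to the centralizer of $\pi$ in $G$. It
is finite if $G$ is word hyperbolic, and also if an orbit map $G/\pi\to\CS$
is a quasi-isometric embedding. Neither property is affected by dividing out
a finite normal subgroup or passing to a subgroup of index two. So the two
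properties are equivalent.

\begin{thebibliography}{DDLRS26}

\bibitem[BF92]{BF92} M.~Bestvina, M.~Feighn, {\em A combination theorem for
negatively curved groups}, J. Diff. Geom. 35 (1992), 85--101.

\bibitem[Bo88]{Bo88} F.~Bonahon, {\em The geometry of Teichm\"uller space via
geodesic currents}, Invent. Math. 92 (1988), 139--162.

\bibitem[B14]{B14} B.~Bowditch, {\em Uniform hyperbolicity of the curve
graphs}, Pacific J. Math. 269 (2014), 269--280.

\bibitem[BH99]{BH99} M.~Bridson, A.~Haefliger, {\sl Metric spaces of
non-positive curvature}, Springer, Berlin 1999.

\bibitem[CB88]{CB88} A.~Casson, S.~Bleiler, {\sl Automorphisms of surfaces
after Nielsen and Thurston}, Cambridge University Press, Cambridge 1988.

\bibitem[DDLRS26]{DDLRS} S.~Dowdall, M.~Durham, C.~Leininger, J.~Russell,
A.~Sisto, {\em Hierarchically hyperbolic surface-by-surface groups},
arXiv:2609.40240.

\bibitem[DKL14]{DKL14} S.~Dowdall, R.~Kent, C.~Leininger, {\em Pseudo-Anosov
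subgroups of fibered 3-manifold groups}, Groups Geom. Dyn. 8 (2014),
1247--1282.

\bibitem[DT17]{DT17} S.~Dowdall, S.~Taylor, {\em The co-surface graph and the
geometry of hyperbolic free group extensions}, J. Topol. 10 (2017), 447--482.

\bibitem[FM02]{FM02} B.~Farb, L.~Mosher, {\em Convex cocompact subgroups of
mapping class groups}, Geom. Topol. 6 (2002), 91--152.

\bibitem[G98]{G98} S.~Gersten, {\em Cohomological lower bounds for
isoperimetric functions on groups}, Topology 37 (1998), 1031--1072.

\bibitem[H05]{H05} U.~Hamenst\"adt, {\em Word hyperbolic extensions of
surface groups}, arXiv:math/0505244.

\bibitem[HM79]{HM79} J.~Hubbard, H.~Masur, {\em Quadratic differentials and
foliations}, Acta Math. 142 (1979), 221--274.

\bibitem[KS24]{KS24} M.~Kapovich, P.~Sardar, {\sl Trees of hyperbolic
spaces}, Amer. Math. Soc. 2024; arXiv:2202.09526.

\bibitem[KL08]{KL08} R.~Kent, C.~Leininger, {\em Shadows of mapping class
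groups: capturing convex cocompactness}, Geom. Funct. Anal. 18 (2008),
1270--1325.

\bibitem[Ke80]{Ke80} S.~Kerckhoff, {\em The asymptotic geometry of
Teichm\"uller space}, Topology 19 (1980), 23--41.

\bibitem[K22]{K22} E.~Klarreich, {\em The boundary at infinity of the curve
complex and the relative Teichm\"uller space}, Groups Geom. Dyn. 16 (2022),
705--723; arXiv:1803.10339.

\bibitem[Le83]{Le83} G.~Levitt, {\em Foliations and laminations on hyperbolic
surfaces}, Topology 22 (1983), 119--135.

\bibitem[MM99]{MM99} H.~Masur, Y.~Minsky, {\em Geometry of the complex of
curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem[MSc13]{MSc13} H.~Masur, S.~Schleimer, {\em The geometry of the disk
complex}, J. Amer. Math. Soc. 26 (2013), 1--62.

\bibitem[Mi93]{Mi93} Y.~Minsky, {\em Teichm\"uller geodesics and ends of
hyperbolic 3-manifolds}, Topology 32 (1993), 625--647.

\bibitem[Mi96]{Mi96} Y.~Minsky, {\em Quasi-projections in Teichm\"uller
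space}, J. Reine Angew. Math. 473 (1996), 121--136.

\bibitem[MS12]{MS12} M.~Mj, P.~Sardar, {\em A combination theorem for metric
bundles}, Geom. Funct. Anal. 22 (2012), 1636--1707.

\bibitem[Mo96]{Mo96} L.~Mosher, {\em Hyperbolic extensions of groups},
J. Pure Appl. Algebra 110 (1996), 305--314.

\bibitem[Mo03]{Mo03} L.~Mosher, {\em Stable Teichm\"uller quasigeodesics and
ending laminations}, Geom. Topol. 7 (2003), 33--90.

\end{thebibliography}
\end{document}
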